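\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}


\title{A Short Proof of Feige's Bound for Discrete Log-Concave Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Alqasem, Aravinda, Marsiglietti and Melbourne, prompted by a conjecture of Feige, states that every log-concave random variable $X$ on the integers satisfies
$$ \P(X < \E[X] + 1) \geq \frac{1}{e}. $$
We give a short, self-contained proof by adapting a classical argument for continuous distributions. The logarithm of the distribution function is bounded by one straight line, and the constant comes from $\int_0^1 \log u \, du = -1$. No localization, approximation or case analysis is needed.
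\end{abstract}

\vskip5mm
\noindent
{\bf Keywords:} Feige's conjecture, Log-concave sequences, Gr\"unbaum's inequality, Small deviations.

\section{Introduction}

Let $X$ be a sum of independent non-negative random variables whose means do not exceed $1$. Feige \cite{Feige} showed that the event $\{X < \E[X]+1\}$ has probability at least $1/13$, however many terms the sum has, and he conjectured that the best constant is $1/e$. After successive improvements in \cite{HZZ}, \cite{Garnett} and \cite{GHLL}, the conjecture was proved in 2026 by Fu, Han, Wang, Yan, Zhang and Zhou \cite{FHW} and by Nie and Wei \cite{NW} (see also \cite{Ling}, \cite{MS}).

This note concerns a version of the inequality in which the assumptions on signs and means are replaced by an assumption on the shape of the distribution. A random variable $X$ with values in $\Z$ and mass function $p(k) = \P(X=k)$ is called discrete log-concave when $\{k : p(k)>0\}$ is an interval of integers, possibly infinite, and
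$$ p(k-1)\,p(k+1) \leq p(k)^2, \qquad k \in \Z. $$
We give a simpler proof of the following result.

\begin{theorem}[Alqasem, Aravinda, Marsiglietti and Melbourne \cite{AAMM}]\label{main}
Every discrete log-concave random variable $X$ satisfies
\begin{equation}\label{main-ineq}
\P(X < \E[X] + 1) \geq e^{-1}.
\end{equation}
\end{theorem}

Convolution preserves log-concavity (see \cite{KG}), so \eqref{main-ineq} covers sums of independent discrete log-concave random variables, whatever their signs and means.

The proof in \cite{AAMM} has three stages. An approximation lemma, with a separate case for each type of unbounded support, reduces the problem to finite support. A discrete localization theorem \cite{MM} and the Krein--Milman theorem then reduce it to truncated geometric distributions. The remaining two-parameter inequality is checked by differentiating a succession of auxiliary functions. The proof below uses none of these stages.

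A related bound comes from reliability theory. As reported by Ai, Karagiannis, Ku\v{z}elka and Pelekis \cite{AKKP}, from whom we quote it, Shah \cite{Shah} proved that
$$ \P(Y \geq k) \geq \left( \frac{\mu}{1+\mu} \right)^k \quad \mbox{for integers } 0 \leq k \leq \mu, $$
whenever $Y$ takes values in $\{0,1,2,\dots\}$, has mean $\mu>0$, and has log-concave tail sequence $\P(Y \geq k)$. This offers a second route to Theorem \ref{main}: check that the tails are log-concave, apply Shah's theorem to a reflected translate of $X$ when $X$ is bounded above, and truncate in general. Our proof shares only the first step. It replaces both Shah's theorem and the truncation by one chain of inequalities, valid for any support.

The model for our argument is the continuous case. If $X$ has a log-concave density, then $\P(X \leq \E[X]) \geq 1/e$ by Gr\"unbaum's inequality (see \cite{Gr}, \cite[Lemma 5.4]{LV}). A known proof applies Jensen's inequality to $\log F$, where $F$ is the distribution function, and uses that $F(X)$ is uniform on $(0,1)$. This idea is classical for distributions with increasing failure rate (see Barlow and Proschan \cite[Chapter 2]{BP}), and it is developed in general form by Fradelizi, Langharst, Liu, Mar\'in Sola and Tang \cite[Lemma 2.1]{FLLMT}. On the integers, $F(X)$ is not uniform and $\log F$ is a step function. The point of this note is that the argument survives: the atoms only increase $\E[\log F(X)]$, and a supporting line at the integer $\lceil \E[X] \rceil$ gives exactly the probability in \eqref{main-ineq}.

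Section \ref{proof} contains the whole proof. Section \ref{sharpness} discusses the constant and the hypothesis.

\section{Proof of Theorem \ref{main}}\label{proof}

The idea is to work with the distribution function $F(k) = \P(X \leq k)$ and to estimate $\E[\log F(X)]$ from both sides. The lower estimate is a Riemann sum and holds for any distribution. The upper estimate comes from dominating $F$ by a geometric sequence, a device also used in \cite[Section 2]{AKKP}. It rests on the following standard fact (see, e.g., \cite[Lemma 4.1]{Bentkus}), whose proof we include.

\begin{lemma}\label{cdf}
If $X$ is discrete log-concave, then $F(k-1)F(k+1) \leq F(k)^2$ for all $k \in \Z$.
\end{lemma}

\begin{proof}
For $j \leq k$ we have $p(j-1)p(k+1) \leq p(j)p(k)$. Indeed, if the left side is not zero, then $p$ is positive on $\{j-1, \dots, k+1\}$ and its consecutive ratios there are non-increasing, so that $p(k+1)/p(k) \leq p(j)/p(j-1)$. Summing over $j \leq k$ gives
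$$ F(k-1)\,p(k+1) \leq F(k)\,p(k). $$
Now add $F(k-1)F(k)$ to both sides.
\end{proof}

\begin{remark}
The mean in Theorem \ref{main} is always finite. If the support is unbounded above, some ratio $p(k+1)/p(k)$ is less than $1$, and $p$ decays at least geometrically from there on. The same applies to $-X$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m = \lceil \E[X] \rceil$. Then $\P(X < \E[X]+1) = F(m)$, and $F(m) > 0$ because $m \geq \E[X]$. By Lemma \ref{cdf}, the sequence $\log F(k)$ is concave on the interval of integers where $F>0$. It therefore lies below the line through its values at $m$ and $m+1$:
\begin{equation}\label{line}
\log F(k) \leq \log F(m) + a\,(k-m), \qquad \mbox{where } a = \log \frac{F(m+1)}{F(m)} \geq 0.
\end{equation}
The points $F(k)$ cut $(0,1)$ into intervals of lengths $p(k)$. Summing over the support of $X$, and using first the monotonicity of the logarithm and then \eqref{line}, we get
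\begin{align*}
-1 = \int_0^1 \log u \, du = \sum_k \int_{F(k-1)}^{F(k)} \log u \, du
& \leq \sum_k p(k) \log F(k) \\
& \leq \log F(m) + a\,(\E[X] - m) \leq \log F(m).
\end{align*}
Hence $F(m) \geq e^{-1}$.
\end{proof}

\section{Sharpness of Theorem \ref{main}}\label{sharpness}

We close with three observations, none of which is needed above.

\begin{enumerate}

\item It is shown in \cite{AAMM} that $1/e$ is optimal, even if $\E[X]+1$ is replaced by $\E[X]+t$ for a fixed $t \geq 1$. A reflected geometric distribution shows this quickly. For an integer $n \geq t$, let $Y$ be geometric with $\P(Y \geq k) = (n/(n+1))^k$ for $k = 0,1,2,\dots$, so that $\E[Y] = n$. Then $X = -Y$ is discrete log-concave, and
$$ \P(X < \E[X] + t) = \P(Y > n-t) = \left( \frac{n}{n+1} \right)^{n+1-\lceil t \rceil} \xrightarrow[n \to \infty]{} \frac{1}{e}. $$

\item The value $1/e$ is never attained. For $0 < u \leq F(k) \leq 1$ we have $\log F(k) - \log u \geq F(k) - u$. The first inequality in the chain above therefore loses at least $p(k)^2/2$ in its $k$-th term, and keeping these terms gives
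$$ \P(X < \E[X]+1) \geq \exp \Big( -1 + \frac{1}{2} \sum_k p(k)^2 \Big) > \frac{1}{e}. $$

\item Apart from the finiteness of the mean, log-concavity of $p$ was used only through Lemma \ref{cdf}. Thus \eqref{main-ineq} holds for every integrable random variable on $\Z$ whose distribution function is a log-concave sequence. This class is strictly larger. For example, $p(k) = Ck^{-3}$, $k \geq 1$, is not log-concave. However, it is decreasing, so $F(k-1) + F(k+1) \leq 2F(k)$ for $k \geq 1$, and $F$ is log-concave by the arithmetic-geometric mean inequality.

\end{enumerate}

\end{document}
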